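# Learning Strong Substitutes Demand from Logarithmically Many Queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldberg, Lock and Marmolejo-Cossío showed that learning a strong substitutes demand exactly can require super-polynomially many demand queries. They asked about approximate learning and about errors in the answers. We address both questions for the whole strong substitutes class, with no restriction on the number of bids needed to express the demand.

If the prices of the $n$ goods are independent, then $2^{\tilde O(1/\varepsilon)}\log n$ non-adaptive queries suffice to predict the demanded bundle up to an $\varepsilon$ fraction of the available quantity. For a broad class of correlated prices, polylogarithmically many queries suffice. For fixed accuracy, the algorithms run in polynomial time and tolerate systematic errors. We also show that the factor $\log n$, the exponential dependence on $1/\varepsilon$, and some restriction on the price distribution are each necessary.

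## 1 Introduction

In Klemperer's Product-Mix Auction [16], participants describe their preferences over $n$ goods by lists of positive and negative bids. Such lists can express any strong substitutes demand. A participant may find it hard to write down her list, even if she can easily say what she would buy at given prices.

Goldberg, Lock and Marmolejo-Cossío [13] therefore studied how to recover the list from demand queries. For constant $n$, they showed that $\Theta(B^n+B\log M)$ queries are necessary and sufficient to learn $B$ bids of magnitude $M$. Exact learning is thus impractical with many goods, especially as $B$ can itself be exponential in $n$. Their paper closes by proposing the study of approximate learning and of erroneous answers.

We measure approximation by the expected number of mispredicted items when prices are drawn from a known distribution, the *prior*. The number of bids then plays no role. At independent prices, the demand for a typical good is nearly determined by a constant number of prices, and this dependence can be learnt from $O(\log n)$ observations.

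### 1.1 Our Contributions

Let $U_i$ bound the demand for good $i$, and let $U=\sum_iU_i$. Section 2 describes the model. Section 3 isolates the one economic fact that we use: a price change affects all other goods together by no more than it affects its own good.

Section 4 treats independent prices with arbitrary marginals. We learn any strong substitutes demand to error $\varepsilon U$ from
$$(1/\varepsilon)^{O(1/\varepsilon)}\log n$$
queries. A bidder may typically buy far fewer than $U$ items, so we also consider error relative to her expected purchase. For this stricter goal and fixed $\varepsilon$, $n^{O(1/\varepsilon)}$ queries suffice whenever $U$ is at most polynomially larger than that purchase.

Section 5 treats prices with arbitrary marginals and a Gaussian copula. We require only that no price is almost perfectly predictable from the others, and obtain polylogarithmic query complexity. In both sections the queries are independent draws from the prior, so past purchase data can be used in their place. An average error of $\eta$ items in the answers adds $O(\eta)$ to the prediction error.

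Section 6 gives lower bounds that hold even for adaptive queries with exact answers. At independent prices, $\Omega(\log n)$ and $2^{\Omega(1/\varepsilon)}$ queries are each necessary, and the bound $n^{\Theta(1/\varepsilon)}$ for relative error is tight. For unrestricted priors, constant accuracy can require $2^{\Omega(n)}$ queries.

Our efficient algorithms output a predictor of demand. It can be converted to a valid bid list without further queries, but we do not know how to do this efficiently.

### 1.2 Related Work

Much of the literature concerns learning *values*. Balcan and Harvey [4] and Balcan et al. [2] prove strong lower bounds for approximating gross substitutes valuations. Feldman and Vondrák [11] approximate submodular functions by functions of few variables under the uniform distribution on bundles. Such approximations do not determine demand, which depends on optimal bundles rather than random ones.

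Beigman and Vohra [5] study learning demand from samples under a Lipschitz condition, and Balcan et al. [3] study parametric families of utilities. For general strong substitutes demand at independent prices, the best earlier bound that we know follows from monotonicity alone. The algorithm of Bshouty and Tamon [8] for monotone functions then uses $2^{\tilde O(\sqrt n)}$ samples at constant accuracy.

The inequality in Section 3 is the classical diagonal dominance of substitutes demand. Berry, Gandhi and Haile [6] use the same condition in their study of invertibility. We use it to bound influences, which connects demand to the junta theorems of Friedgut [12] and Austin [1].

Section 4 combines the low-degree algorithm [18, 7] with a theorem of Kelman et al. [15]. Eskenazis and Ivanisvili [10] also threshold Fourier coefficients to obtain logarithmic sample bounds. Our faster variant finds relevant variables in the manner of O'Donnell and Servedio [21]. Section 5 uses Gaussian noise sensitivity as in [17], Maurey's sampling argument [22], and $L_1$ regression [14]. Two of our lower bounds hide local perturbations in a larger function, in the spirit of the island gadget of [13] and the matroids of [4].

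## 2 Preliminaries

We write $[n]=\{1,\dots,n\}$ and $a^+=\max(a,0)$. Throughout, $n\ge2$, $0<\varepsilon\le1/2$, and $\log$ has base 2. Implicit constants are absolute.

### 2.1 Strong Substitutes Demand

A bidder has a valuation $v$ on a finite subset of $\mathbb Z^n_+$. At prices $p$, she demands the set $D(p)$ of bundles $x$ that maximise $v(x)-p\cdot x$.

**Definition 2.1** (cf. [13, 24]). Demand is *strong substitutes* (SS) if the following holds whenever $p\le p'$, $D(p)=\{x\}$ and $D(p')=\{x'\}$. We have $\|x'\|_1\le\|x\|_1$, and $x'_i\ge x_i$ for every $i$ with $p_i=p_i'$.

Let $x(p)$ be the lexicographically smallest bundle in $D(p)$. It is the only bundle demanded at $p+(\delta,\delta^2,\dots,\delta^n)$ for all sufficiently small $\delta>0$. Our target is the function $x$. The tie-breaking rule is irrelevant when the prior has a density.

### 2.2 Priors

We generate prices as $p_j=\phi_j(\xi_j)$, where each $\phi_j$ is non-decreasing and $\xi$ is a random vector of *scores*. There are two cases.

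- **Independent prices.** The vector $\xi$ is uniform on $(0,1)^n$. Taking the $\phi_j$ to be quantile functions gives every product distribution.
- **Gaussian copula with parameter $\kappa$.** The vector $\xi$ is jointly Gaussian with standard normal marginals, and $\operatorname{Var}(\xi_j\mid\xi_{-j})\ge1/\kappa$ for every $j$.

The second case allows any number of common factors, provided that a $1/\kappa$ fraction of each score's variance is idiosyncratic.

We write $X(\xi)=x(\phi_1(\xi_1),\dots,\phi_n(\xi_n))$ and construct predictors $h$ as functions of the scores. If the $\phi_j$ are strictly increasing, these are functions of the prices. Otherwise we replace $h$ by $\mathbb E[h\mid p]$, which does not increase the error defined below, by Jensen's inequality.

### 2.3 Fourier Coefficients

For $\omega$ uniform on $\{0,1\}^N$, let $\chi_S(\omega)=(-1)^{\sum_{b\in S}\omega_b}$ and $\hat g(S)=\mathbb E[g\chi_S]$. Let $\omega^{\oplus b}$ denote $\omega$ with bit $b$ flipped. The *total influence* of $g:\{0,1\}^N\to\{0,1\}$ is
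$$I(g)=\sum_b\Pr[g(\omega)\ne g(\omega^{\oplus b})]=4\sum_S|S|\,\hat g(S)^2 .$$
We refer to [20] for standard facts about Fourier and Hermite expansions.

Kelman et al. bound the Fourier entropy of $g$ up to degree $d$ by a constant times $I(g)+\sum_{|S|\le d}|S|\log(|S|+1)\hat g(S)^2$. We use the following immediate consequence.

**Theorem 2.2** ([15]). There is a constant $C\ge1$ such that, for all $g:\{0,1\}^N\to\{0,1\}$ and $d\ge1$,
$$\sum_{1\le|S|\le d}\hat g(S)^2\log\frac1{\hat g(S)^2}\le C\,I(g)\log(d+1).$$

### 2.4 The Computational Challenges

The learner knows the prior and bounds $U_i$ such that $0\le X_i(\xi)\le U_i$ for all scores. Goods with $U_i=0$ need no prediction. The *error* of $h$ is $\mathbb E\|h(\xi)-X(\xi)\|_1$. For an algorithm, we also average over its samples and random choices.

We compare the error with a *scale* $\mu$, which may be any number satisfying
$$\mathbb E\|X\|_1\le\mu\le U .$$
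The learner is given $\rho=U/\mu$. The choice $\mu=U$ gives $\rho=1$, while $\mu=\mathbb E\|X\|_1$ measures relative error.

A query at $p$ returns a vector $y$. Its distribution may depend arbitrarily on $p$, and answers are independent given the queried prices. We clip each $y_i$ to $[0,U_i]$ and set
$$\eta=\mathbb E\|y-x(p)\|_1,$$
where $p$ is drawn from the prior. This covers random mistakes, systematic misreporting, and bidders whose demand is only close to SS. Answers are *exact* if $y=x(p)$ always. Running times count arithmetic operations and draws from the prior.

## 3 Bounding Cross-Price Effects

**Definition 3.1.** A function $X$ from a product of $n$ intervals to $\mathbb R^n_+$ is a *substitutes map* if raising any coordinate $j$ weakly raises $X_i$ for all $i\ne j$ and weakly lowers $\|X\|_1$.

The function $x$ is a substitutes map. To see this, apply Definition 2.1 after adding the same small vector $(\delta,\dots,\delta^n)$ to both price vectors. The property is preserved by averaging and by non-decreasing transformations of individual coordinates. In particular, $X$ is a substitutes map.

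**Lemma 3.2.** Let $X$ be a substitutes map. Then $X_j$ is non-increasing in coordinate $j$. If $\xi$ and $\xi'$ differ only in coordinate $j$, then
$$\|X(\xi)-X(\xi')\|_1\le2\,|X_j(\xi)-X_j(\xi')| .$$

*Proof.* Suppose that $\xi_j\le\xi'_j$. The differences $X_i(\xi')-X_i(\xi)$ for $i\ne j$ are non-negative. Their sum is at most $X_j(\xi)-X_j(\xi')$, because total demand does not rise. ∎

Our upper bounds use nothing else about demand. They therefore apply to every bounded measurable substitutes map, including the choice probabilities of any population of unit-demand consumers.

## 4 Learning with Independent Prices

We encode the scores in binary and split each coordinate of demand into level sets. Lemma 3.2 shows that these sets have small total influence on average, so each can be learnt from a few Fourier coefficients.

### 4.1 Digits and Level Sets

Let $\ell=\lceil\log(\rho/\varepsilon)\rceil$, $T=2^\ell$ and $N=n\ell$. Let $\omega\in\{0,1\}^N$ consist of the first $\ell$ binary digits of every score. Define $\bar X(\omega)$ by evaluating $X$ at the midpoints of the corresponding dyadic intervals. Let $\omega^{(j)}$ be obtained by resampling all the digits of score $j$.

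**Lemma 4.1.** The following bounds hold.

- (a) $\mathbb E\|X-\bar X\|_1\le2\varepsilon\mu$.
- (b) $\sum_{b=1}^N\mathbb E\|\bar X(\omega)-\bar X(\omega^{\oplus b})\|_1\le8\mu\log(2\rho)$.
- (c) $\sum_{j=1}^n\mathbb E\|\bar X(\omega)-\bar X(\omega^{(j)})\|_1\le8\mu$.

*Proof.* Fix all scores except $\xi_j$. Then $X_j$ is monotone in $\xi_j$, so its oscillations over the dyadic intervals of length $2^{-s}$ sum to at most $U_j$. Moving $\xi_j$ within a uniformly random such interval therefore changes $X_j$ by at most $2^{-s}U_j$ in expectation. By Lemma 3.2, the expected $L_1$ change in $X$ is at most $2^{1-s}U_j$.

For (a), round the scores one at a time. The total expected change is at most $2U/T\le2\varepsilon\mu$. In particular, $\mathbb E\|\bar X\|_1\le2\mu$.

Flipping or resampling digits of score $j$ preserves the distribution of $\omega$. By Lemma 3.2, it changes $\bar X$ by at most $4\,\mathbb E\bar X_j$ in expectation. Summing over $j$ gives (c).

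For (b), the same argument shows that the $s$-th digits of all the scores together contribute at most $8\mu$. Flipping the $s$-th digit keeps a score within a dyadic interval of length $2^{1-s}$, so they also contribute at most $2^{2-s}\rho\mu$. Use the first bound for $s\le\lfloor\log\rho\rfloor$ and the second for larger $s$. The sum is at most $8\mu\log\rho+8\mu$. ∎

For $t\in[0,U_i]$, define
$$g_{i,t}(\omega)=\mathbf 1[\bar X_i(\omega)>t],\qquad \nu_{i,t}=\Pr\big[\mathbf 1[y_i>t]\ne g_{i,t}(\omega)\big].$$
The identity $|a-b|=\int|\mathbf 1[a>t]-\mathbf 1[b>t]|\,dt$ and Lemma 4.1 give
$$\sum_i\int_0^{U_i}I(g_{i,t})\,dt\le8\mu\log(2\rho),\qquad\sum_i\int_0^{U_i}\nu_{i,t}\,dt\le2\varepsilon\mu+\eta.\tag{1}$$

### 4.2 The Algorithm

With $C$ as in Theorem 2.2, set
$$d=\Big\lceil\frac{\log(2\rho)}{\varepsilon}\Big\rceil,\qquad\theta=(d+1)^{-Cd},\qquad Q=\Big\lceil\frac8{\theta^2}\ln\frac{2(N+1)^d}{\theta}\Big\rceil .$$
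Since $2^d\ge\rho/\varepsilon$, we have $\ell\le d$ and $\theta\le\varepsilon/\rho$. Also $Q=d^{O(d)}\log n$.

**Algorithm 1: Learning with Independent Prices**

1. Draw $Q$ independent score vectors, with digits $\omega^1,\dots,\omega^Q$. Query the corresponding prices to obtain $y^1,\dots,y^Q$.
2. Draw $\tau$ uniformly from $[0,1)$. Give good $i$ the thresholds $t=(a+\tau)U_i/T$ for $a=0,\dots,T-1$.
3. For each good $i$, each of its thresholds $t$, and each $S\subseteq[N]$ with $|S|\le d$, compute
$$c_S=\frac1Q\sum_{q=1}^Q\mathbf 1[y_i^q>t]\,\chi_S(\omega^q).$$
4. Let $H_{i,t}$ be the sum of the terms $c_S\chi_S$ with $|c_S|>2\theta$. If there are more than $\theta^{-2}$ such terms, let $H_{i,t}=0$ instead.
5. Return the predictor $h_i=\frac{U_i}T\sum_t\mathbf 1[H_{i,t}\ge1/2]$.

For the analysis, Steps 3 and 4 define $H_{i,t}$ for every $t\in[0,U_i]$. Let $e_{i,t}$ be the probability, over the sample and a fresh $\omega$, that $\mathbf 1[H_{i,t}(\omega)\ge1/2]\ne g_{i,t}(\omega)$.

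**Lemma 4.2.** For all $i$ and $t$, we have $e_{i,t}\le145\,\theta+73\,I(g_{i,t})/d+32\,\nu_{i,t}$.

*Proof.* Drop the subscripts, and let $G(\omega)=\Pr[y_i>t\mid\omega]$. Then $\mathbb Ec_S=\hat G(S)$ and $\|G-g\|_2^2\le\nu$. By Hoeffding's inequality and a union bound, with probability at least $1-\theta$,
$$|c_S-\hat G(S)|\le\theta/2\quad\text{for all }|S|\le d.\tag{2}$$
Assume (2). Every retained set has $|\hat G(S)|>\theta$, so Parseval's identity shows that at most $\theta^{-2}$ sets are retained.

Let $m_S=\min(\theta,|\hat g(S)|)$ and $\Delta_S=|\hat G(S)-\hat g(S)|$. We claim that
$$|\hat H(S)-\hat g(S)|\le3m_S+2\Delta_S\quad\text{for }|S|\le d.$$
If $S$ is retained, the left side is at most $\theta+\Delta_S$. In this case $|\hat g(S)|+\Delta_S>\theta$, which implies $\theta\le m_S+\Delta_S$. If $S$ is discarded, the left side equals $|\hat g(S)|\le3\theta+\Delta_S$, and either $m_S=\theta$ or $m_S=|\hat g(S)|$. This proves the claim.

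Next we bound $\sum_{|S|\le d}m_S^2$. The empty set contributes at most $\theta$. Sets with $\hat g(S)^2>\theta$ satisfy $m_S^2\le\theta\hat g(S)^2$, so together they contribute at most $\theta$. By Theorem 2.2, the remaining sets contribute at most
$$\frac{C\,I(g)\log(d+1)}{\log(1/\theta)}=\frac{I(g)}d .$$
The Fourier weight of $g$ above degree $d$ is at most $I(g)/(4d)$. Hence
$$\|H-g\|_2^2\le\frac{I(g)}{4d}+18\Big(2\theta+\frac{I(g)}d\Big)+8\nu .$$
A wrong prediction requires $|H-g|\ge1/2$, so it has probability at most $4\|H-g\|_2^2$. Adding the probability that (2) fails completes the proof. ∎

**Theorem 4.3.** Let prices be independent, and let $d=\lceil\varepsilon^{-1}\log(2\rho)\rceil$. Algorithm 1 learns any SS demand to error $O(\varepsilon\mu+\eta)$ using $d^{O(d)}\log n$ non-adaptive queries. Each coordinate of its output depends on at most $d^{O(d)}$ prices.

The running time is $(nd)^{O(d)}$. If answers are exact, it can be reduced to $2^{O(d^2\log d)}n^2\log n$.

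*Proof.* The sum $(U_i/T)\sum_tg_{i,t}$ over the thresholds of good $i$ differs from $\bar X_i$ by at most $U_i/T$. Averaging over $\tau$ turns sums over thresholds into integrals. With Lemma 4.1(a), this gives
$$\mathbb E\|h-X\|_1\le3\varepsilon\mu+\sum_i\int_0^{U_i}e_{i,t}\,dt.\tag{3}$$
By Lemma 4.2, (1) and $\theta U\le\varepsilon\mu$, the right side is at most $800\varepsilon\mu+32\eta$. Each $h_i$ involves at most $Td\theta^{-2}=d^{O(d)}$ digits. Enumerating the sets $S$ gives the first running time.

Now suppose that answers are exact. Each $X_i$ is monotone in each score, in a direction that does not depend on the other scores. The function $G$ from Lemma 4.2 has the same property in each digit. Its discrete derivative in digit $b$ thus has constant sign, which implies $|\hat G(S)|\le|\hat G(\{b\})|$ whenever $b\in S$.

Under (2), every retained set therefore consists of digits $b$ with $|c_{\{b\}}|>\theta$. Each such digit has $|\hat G(\{b\})|>\theta/2$, so there are at most $4\theta^{-2}$ of them. We compute the singleton coefficients first and enumerate only sets of these digits, setting $H_{i,t}=0$ if there are too many. The output is unchanged whenever (2) holds, so the error bound is preserved and the second running time follows. ∎

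The same number of queries suffices if the output must be a valid bid list. Choose a valid list whose demand is closest to $h$ under the prior, up to an additive $\varepsilon\mu$. The bidder's own list is a candidate, so the triangle inequality again gives error $O(\varepsilon\mu+\eta)$. We make no claim about the running time of this step or the length of the list.

### 4.3 Bidders Who Buy Few Items

When $\rho$ is polynomial in $n$, the bound in Theorem 4.3 is slightly super-polynomial. Treating all the digits of a score as one variable removes this loss.

**Theorem 4.4.** At independent prices, any SS demand can be learnt to error $O(\varepsilon\mu+\eta)$ with $(n\rho/\varepsilon)^{O(1/\varepsilon)}$ non-adaptive queries and running time.

*Proof.* Let $k=\lceil1/\varepsilon\rceil$, and let $\mathcal F$ contain the sets $S$ that involve digits of at most $k$ scores. Then $|\mathcal F|\le(nT+1)^k$. Run Algorithm 1 with $Q=\lceil|\mathcal F|/\varepsilon\rceil$, replacing Steps 3 and 4 by $H_{i,t}=\sum_{S\in\mathcal F}c_S\chi_S$.

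Write $J(g)=\sum_j\Pr[g(\omega)\ne g(\omega^{(j)})]$. The $j$-th term equals twice the Fourier weight on sets involving score $j$. Hence the weight outside $\mathcal F$ is at most $J(g)/(2k)$. Each $c_S$ has variance at most $\Pr[y_i>t]/Q$. Separating bias and variance gives
$$e_{i,t}\le4\,\mathbb E\|H_{i,t}-g_{i,t}\|_2^2\le4\Big(\frac{J(g_{i,t})}{2k}+\nu_{i,t}+\varepsilon\Pr[y_i>t]\Big).$$
Integrate over $t$ and sum over $i$. By Lemma 4.1(c) and (1), the three terms in brackets total at most $4\varepsilon\mu$, $2\varepsilon\mu+\eta$ and $\varepsilon(\mu+\eta)$, respectively. Now apply (3). ∎

In particular, consider a single-unit gross substitutes bidder who buys at least one item on average. We may take $\mu=\mathbb E\|X\|_1$ and $\rho\le n$, so her demand is learnable to any fixed relative error in polynomial time.

## 5 Learning with Correlated Prices

In this section the prior has a Gaussian copula with parameter $\kappa$. The scores are no longer orthogonal, so the argument of Section 4 does not apply. We show instead that the gradient of a typical good's demand lies close to the span of a few score directions. This yields an approximating polynomial in polylogarithmically many scores, which we learn by regression.

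We use the parameters
$$L=\frac{\sqrt\kappa}\varepsilon,\qquad d=\Big\lceil\frac{2L^2}{\varepsilon^4}\Big\rceil,\qquad\lambda=2+\ln n .$$

### 5.1 Smoothing Demand

Let $w$ be a standard Gaussian vector, and define $F(\xi)=\mathbb E_wX(\xi+w/L)$ and $f_i=F_i/U_i$. Each $f_i$ is smooth and takes values in $[0,1]$. Differentiating the Gaussian kernel shows that $|\partial_jf_i|\le L$. Call good $i$ *tame* if $\sum_j\mathbb E|\partial_jf_i|\le L$.

**Lemma 5.1.** We have $\mathbb E\|F-X\|_1\le\varepsilon U$. The bounds $U_i$ of the goods that are not tame sum to at most $\varepsilon U$.

*Proof.* Conditional on the other scores, $\xi_j$ has density at most $\sqrt{\kappa/(2\pi)}\le\sqrt\kappa/2$. A monotone function $\psi:\mathbb R\to[0,U_j]$ satisfies $\int|\psi(t+a)-\psi(t)|\,dt\le|a|U_j$.

Fix $w$ and add the coordinates of $w/L$ one at a time. By Lemma 3.2, step $j$ changes $X$ by at most $\sqrt\kappa\,|w_j|U_j/L$ in expectation. Summing over $j$ and averaging over $w$ proves the first claim.

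Since $F$ is a substitutes map, Lemma 3.2 gives $\sum_i|\partial_jF_i|\le2|\partial_jF_j|$. Monotonicity and the density bound give $\mathbb E|\partial_jF_j|\le\sqrt\kappa\,U_j/2$. Thus
$$\sum_iU_i\sum_j\mathbb E|\partial_jf_i|\le\sqrt\kappa\,U=\varepsilon LU,$$
which proves the second claim. ∎

### 5.2 Finding a Sparse Polynomial

For a polynomial $P$ in the scores, let $|P|$ be the sum of the absolute values of its monomial coefficients.

**Lemma 5.2.** Let good $i$ be tame. There is a polynomial $P$ of degree at most $d$, involving at most $s=\lceil e^2L^2\lambda^d/\varepsilon^2\rceil$ scores, such that $\|f_i-P\|_2\le2\varepsilon$ and
$$|P|\le R:=d!\,(s+1)^d(s\sqrt\kappa)^d=\lambda^{O(d^2)} .$$

*Proof.* Write $f=f_i$ and $\xi_j=\langle a_j,\gamma\rangle$, where $\gamma$ is standard Gaussian in $\mathbb R^n$ and the $a_j$ are unit vectors. Gradients are taken with respect to $\gamma$, while $\partial_j$ still refers to $\xi_j$. Thus $\nabla f=\sum_ja_j\partial_jf$ and $\mathbb E\|\nabla f\|\le L$. Superscripts denote projections in the Hermite expansion.

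*Step 1: reducing the degree.* Let $\gamma'$ be an independent copy of $\gamma$, and put $\gamma_\alpha=\gamma\cos\alpha+\gamma'\sin\alpha$. The derivative of $\gamma_\alpha$ in $\alpha$ is standard Gaussian and independent of $\gamma_\alpha$. Integrating along the arc gives $\mathbb E|f(\gamma_\alpha)-f(\gamma)|\le\alpha L$. Since $f$ takes values in $[0,1]$,
$$2\sum_r(1-\cos^r\alpha)\|f^{=r}\|_2^2=\mathbb E\big(f(\gamma_\alpha)-f(\gamma)\big)^2\le\alpha L .$$
Take $\alpha=\sqrt{2/d}$, so that $\cos^d\alpha\le e^{-d\alpha^2/2}<1/2$. Then $g=f^{\le d}$ satisfies $\|f-g\|_2^2\le L\sqrt{2/d}\le\varepsilon^2$.

*Step 2: bounding the gradient.* We have $\nabla g=(\nabla f)^{\le d-1}=\sum_ja_j\psi_j$, where $\psi_j=(\partial_jf)^{\le d-1}$. Gaussian hypercontractivity gives $\|\psi_j\|_\lambda\le\lambda^{d/2}\|\psi_j\|_2$. By Hölder's inequality and $|\partial_jf|\le L$,
$$\|\psi_j\|_2^2=\mathbb E[\psi_j\,\partial_jf]\le\lambda^{d/2}\|\psi_j\|_2\;L^{1/\lambda}\big(\mathbb E|\partial_jf|\big)^{1-1/\lambda}.$$
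Concavity and tameness now imply
$$\Lambda:=\sum_j\|\psi_j\|_2\le\lambda^{d/2}n^{1/\lambda}L\le e\lambda^{d/2}L .$$

*Step 3: selecting the scores.* If $\Lambda=0$, then $g$ is constant and we take $P=g$. Otherwise draw $s$ indices independently, choosing $j$ with probability $\|\psi_j\|_2/\Lambda$. Average the corresponding vector fields $\Lambda a_j\psi_j/\|\psi_j\|_2$. Each field has $L_2$ norm $\Lambda$, and its mean over the choice of index is $\nabla g$. For some outcome, the average therefore has squared $L_2$ distance at most $\Lambda^2/s\le\varepsilon^2$ from $\nabla g$.

Let $J$ be the set of indices in this outcome. Let $\Pi$ project onto the orthogonal complement of $\operatorname{span}\{a_j:j\in J\}$. The average is annihilated by $\Pi$, so $\mathbb E\|\Pi\nabla g\|^2\le\varepsilon^2$.

Put $P=\mathbb E[g\mid\xi_J]$. This is a polynomial in $\xi_J$ of degree at most $d$, and $\|P\|_2\le1$. The Gaussian Poincaré inequality, applied conditionally on $\xi_J$, gives $\|g-P\|_2\le\varepsilon$. Hence $\|f-P\|_2\le2\varepsilon$.

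*Step 4: bounding the coefficients.* Let $\Sigma_J$ be the covariance matrix of $\xi_J$, and put $z=\Sigma_J^{-1/2}\xi_J$. We have
$$(\Sigma_J^{-1})_{jj}=1/\operatorname{Var}(\xi_j\mid\xi_{J\setminus\{j\}})\le\kappa .$$
Every entry of $\Sigma_J^{-1/2}$ is therefore at most $\sqrt\kappa$ in absolute value. So each coordinate of $z$ is a linear form in $\xi_J$ whose absolute coefficients sum to at most $s\sqrt\kappa$.

Expand $P$ in orthonormal Hermite polynomials of $z$. There are at most $(s+1)^d$ terms, each with coefficient at most 1 in absolute value. The absolute monomial coefficients of each Hermite polynomial sum to at most $d!$. Substituting the linear forms gives $|P|\le R$. ∎

### 5.3 The Main Algorithm

**Algorithm 2: Learning with Correlated Prices**

1. Draw independent scores $\xi^1,\dots,\xi^Q$. Query the corresponding prices to obtain $y^1,\dots,y^Q$.
2. For each good $i$, use linear programming to minimise $\sum_q|P(\xi^q)-y_i^q/U_i|$ over polynomials $P$ of degree at most $d$ with $|P|\le R$. Call the minimiser $P_i$.
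3. Return $h_i=U_iP_i$, clipped to $[0,U_i]$.

**Theorem 5.3.** Let the prior have a Gaussian copula with parameter $\kappa$, and let $d=\lceil2\kappa/\varepsilon^6\rceil$. With $Q=(2+\ln n)^{O(d^2)}$ non-adaptive queries, Algorithm 2 learns any SS demand to error at most $5\varepsilon U+2\eta$. It solves $n$ linear programs of size polynomial in $n^d$ and $Q$.

*Proof.* The absolute loss is 1-Lipschitz. By symmetrisation and contraction [23, Chapter 26], the expected loss of $P_i$ exceeds that of any fixed feasible polynomial by at most
$$2R\;\mathbb E\max_\beta\Big|\frac1Q\sum_q\sigma_q(\xi^q)^\beta\Big| .$$
Here the $\sigma_q$ are independent random signs, and $\beta$ ranges over the at most $(n+1)^d$ monomials. By Massart's finite class lemma and Jensen's inequality, this is at most
$$2R\,\sqrt{\frac{2\ln\big(2(n+1)^d\big)\;\mathbb E\max(1,\|\xi\|_\infty)^{2d}}Q}.$$
Moreover,
$$\mathbb E\|\xi\|_\infty^{2d}\le\big(n\,\mathbb E|\xi_1|^{2d\lambda}\big)^{1/\lambda}\le e(2d\lambda)^d .$$
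Thus $Q=\lambda^{O(d^2)}$ makes the excess loss at most $\varepsilon$.

For a tame good, compare $P_i$ with the polynomial from Lemma 5.2. The triangle inequality gives
$$\mathbb E|h_i-X_i|\le3\varepsilon U_i+\mathbb E|F_i-X_i|+2\,\mathbb E|y_i-X_i| .$$
Any other good contributes at most $U_i$. Summing and applying Lemma 5.1 proves the theorem. ∎

## 6 Lower Bounds

The bounds in this section hold for randomised algorithms that query arbitrary prices adaptively and receive exact answers. In each proof the demand is chosen at random, so we may assume that the algorithm is deterministic.

### 6.1 Polymatroid Bidders

Let $f$ be an integer-valued monotone submodular function on subsets of the goods, with $f(\emptyset)=0$. Define $v(x)=\|x\|_1$ on the bundles satisfying $\sum_{i\in S}x_i\le f(S)$ for all $S$. This valuation is linear on an integer polymatroid, so it is $M^\natural$-concave and its demand is SS [19, 24].

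Demand is given by the greedy algorithm [9]. After the tie-breaking perturbation, list the goods priced below 1 in increasing order of price, and let $S_t$ contain the first $t$. The bidder buys $f(S_t)-f(S_{t-1})$ units of the $t$-th good and none of the unlisted goods.

**Observation 6.1.** The answer to a query is determined by the values of $f$ on a chain of sets that depends only on the queried prices.

To verify submodularity, it suffices to check that
$$f(S\cup\{i\})+f(S\cup\{j\})-f(S)-f(S\cup\{i,j\})\ge0\tag{4}$$
for all $S$ and distinct $i,j\notin S$.

### 6.2 Lower Bounds for Independent Prices

In this subsection, prices are uniform on $(0,1)^n$.

**Theorem 6.2.** Let $4$ divide $n$. Learning single-unit SS demand to error $n/25$ requires at least $\frac14\log n-1$ queries.

*Proof.* Choose a uniformly random perfect matching on the goods, and let $f(S)$ count the pairs that meet $S$. Under the prior, the bidder buys the cheaper good from each pair.

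If good $i$ has different partners in two matchings, its two demands differ with probability $1/3$. So two demands at distance less than $n/6$ come from matchings that share at least $n/4$ pairs. A random matching contains $n/4$ specified disjoint pairs with probability at most $(n/2)^{-n/4}$. A single predictor thus has error less than $n/12$ for at most a fraction
$$2^{n/2}(n/2)^{-n/4}=(n/8)^{-n/4}$$
of all matchings.

By Markov's inequality, the algorithm achieves error less than $n/12$ for at least half of the matchings. Every answer lies in $\{0,1\}^n$, so $Q$ queries lead to at most $2^{nQ}$ outputs. Hence $2^{nQ}\ge\frac12(n/8)^{n/4}$, which gives the bound. ∎

**Theorem 6.3.** Let $\varepsilon\le1/100$ and $r=\lfloor1/(100\varepsilon)\rfloor$. Let $\rho$ be a positive integer with $2\rho r\le n$. Learning SS demand with parameter $\rho$ to error $\varepsilon\mu$ requires more than $\frac12(2\rho)^{r/2}$ queries.

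*Proof.* We use $m=2\rho r$ goods, and the others are never demanded. For $1\le|S|\le r$, let $\sigma(S)$ be an independent fair bit. Put $\sigma(S)=0$ for all other sets, and define
$$f(S)=\sum_{t=1}^{|S|}2(r+2-t)^++\sigma(S).$$
If $|S|\le r$, the first term contributes 2 to (4) and the second contributes at least $-2$. Otherwise both contribute zero. So $f$ is submodular.

All marginal values lie between $0$ and $2r+3\le5r$, and total demand is at most $(r+1)(r+2)$. We may therefore take $U_i=5r$ for these $m$ goods and $\mu=10r^2$, which gives $U=\rho\mu$.

Suppose that $Q\le\frac12(2\rho)^{r/2}$. Reveal $\sigma$ on the chain of every query. This exposes at most $Q$ sets of each size, and the unexposed bits remain independent and fair.

Consider fresh prices and an integer $t$ with $r/2\le t\le r$. The set $S_t$ is uniform among $\binom mt\ge(2\rho)^{r/2}$ sets, so it is unexposed with probability at least $1/2$. In that case, any prediction of $f(S_t)-f(S_{t-1})$ has expected error at least $1/2$. There are at least $r/2$ such values of $t$. The total error is thus at least $r/8>10\varepsilon r^2=\varepsilon\mu$. ∎

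In the notation of Theorem 4.3, this lower bound is $2^{\Omega(d)}$, while the upper bound is $2^{O(d\log d)}\log n$. Taking $\rho=\lfloor n/(2r)\rfloor$ gives $n^{\Omega(1/\varepsilon)}$ for fixed $\varepsilon$, which matches Theorem 4.4.

### 6.3 A Lower Bound for Unrestricted Priors

**Theorem 6.4.** For large even $n$, there is a prior under which learning SS demand to error $10^{-5}U$ requires $2^{\Omega(n)}$ queries.

*Proof.* Let $r=\lfloor n/40\rfloor$. Greedy packing gives a family $\mathcal C$ of $2^{\Omega(n)}$ sets of size $n/2$ whose pairwise symmetric differences have size greater than $4r$. Let $\psi(t)=\sum_{u\ge t}(r-u)^+$. For independent fair bits $\sigma_A$, define
$$f(S)=\sum_{t=1}^{|S|}(2n-t)+\sum_{A\in\mathcal C}\sigma_A\,\psi(|S\triangle A|).$$
The term for $A$ vanishes unless $|S\triangle A|<r$, so at most one such term affects any instance of (4). It contributes at least $-1$, because the second differences of $\psi$ lie in $\{0,1\}$. The first sum contributes 1. Hence $f$ is submodular. Its marginal values lie in $[0,3n]$, so we take $U=3n^2$.

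Suppose that a chain contains sets within distance $r$ of $A$ and of $A'$. These two sets are nested and their sizes differ by at most $2r$. Then $|A\triangle A'|\le4r$, so $A=A'$. Each query therefore exposes at most one bit $\sigma_A$.

For each $A\in\mathcal C$, fix distinct prices in $(0,1)$ at which the goods in $A$ are the cheapest. Let the prior be uniform over these price vectors. At the prices for $A$, and for $0\le t<r$, the demand for the good in position $n/2-t$ is a known number plus $\sigma_A(r-t)$. If $\sigma_A$ is unexposed, the expected error is at least $r^2/4$.

An algorithm making at most $|\mathcal C|/2$ queries thus has error at least $r^2/8$. This exceeds $10^{-5}U$ for large $n$. ∎

## 7 Conclusions

Strong substitutes demand can be exponentially complicated to describe, yet logarithmically many observations suffice to predict it at independent prices. Polylogarithmically many suffice under Gaussian copulas with a fixed share of idiosyncratic variation. Both results tolerate errors in the answers, and both follow from the bound that substitutes preferences place on cross-price effects.

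The main question we leave open is whether the predictor can always be replaced, efficiently, by a short valid bid list. Our lower bound in $1/\varepsilon$ also uses several units of each good, so a better dependence may be possible in the single-unit case.
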